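\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bnd}{\partial}
\DeclareMathOperator{\rank}{rank}

\title{Weighted distance oracles in minor-free digraphs:\\ a short proof via Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karczmarz and Zheng [SODA '25] showed that every real-weighted $K_h$-minor-free digraph has an exact distance oracle with $O(n^{2-1/(4h-1)})$ space and $O(\log n)$ query time. We give a short proof of their theorem, which also lowers the space to $O(n^{2-1/(3h-4)})$.
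\begin{itemize}
\item The clique minor behind the space bound consists of the $h$ cells of one Voronoi diagram. The argument needs no extremal witnesses, no analysis of crossing paths, and no perturbation of the weights.
\item The oracle uses ordinary sets in place of multiball vectors, and a query just follows pointers. One expectation bound shows that some fixed choice of pointers serves all queries.
\item The same Voronoi argument reproves their pseudodimension bound of $h-1$. In strongly connected digraphs it also gives the tight bound $h-2$ on the VC dimension of the Li--Parter set system.
\end{itemize}
The only results used without proof are the Sauer--Shelah lemma and the standard $r$-division theorem.
\end{abstract}

\section{Introduction}

An \emph{exact distance oracle} for an $n$-vertex digraph reports the distance $d(s,t)$ for any given vertices $s$ and $t$. A table of all answers takes quadratic space. The basic question is which graphs admit fast queries with polynomially less space. For planar digraphs, almost linear space and polylogarithmic query time are possible~\cite{planar}, by methods that depend on the embedding.

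\paragraph{Excluded minors and VC dimension.}
In $K_h$-minor-free graphs, the embedding has been replaced by bounds on VC dimension. Chepoi, Estellon, and Vax\`es~\cite{CEV} bounded the VC dimension of balls. Li and Parter~\cite{LP} bounded that of distance differences in planar graphs. Le and Wulff-Nilsen~\cite{LW} carried both set systems over to minor-free digraphs, and obtained a subquadratic oracle with logarithmic query time in the unweighted case.

Karczmarz and Zheng~\cite[Theorem~1.1]{KZ} then handled real weights, with $O(n^{2-1/(4h-1)})$ space and $O(\log n)$ query time. Their proof rests on the theorem that \emph{multiball vectors} have pseudodimension at most $h-1$. Zheng~\cite{Zheng} has since used that theorem to compute real-weighted eccentricities in subquadratic time. We know of no later proof of the oracle theorem.

\subsection{Our contribution}

\paragraph{The weighted oracle.}
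We prove the following statement. It contains the theorem of~\cite{KZ}, since $3h-4<4h-1$. (For $h\le 2$ the graph has no edges, and there is nothing to prove.)

\begin{theorem}\label{thm:main}
Fix $h\ge3$. Every $n$-vertex $K_h$-minor-free digraph with real edge weights and no negative cycle has a deterministic exact distance oracle with $O(n^{2-1/(3h-4)})$ space and $O(\log n)$ worst-case query time.
\end{theorem}

We keep the strategy of~\cite{KZ}. The graph is cut into small pieces. A query guesses a boundary vertex on the shortest path and repeatedly replaces the guess by a random better one. Sources share the information needed for this, thanks to Fredman's rearrangement of comparisons~\cite{Fredman}. We simplify each of the three steps that make this strategy work.
\begin{enumerate}
\item \emph{Finding the minor.} In \cite[Section~5 and Appendix~A]{KZ}, one picks witnesses of minimum radius, proves two claims on how their shortest paths meet, makes shortest paths unique with the Isolation Lemma, and contracts bunches of paths in stages. All of this is replaced by Lemma~\ref{lem:voronoi}, whose branch sets are disjoint by definition. Its proof uses the triangle inequality once, and zero or negative weights need no special treatment.
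\item \emph{Counting patterns.} Our pattern is the set of comparisons that the current guess loses. Shift vectors, multiballs, pseudodimension, and the Haussler--Long generalization of the Sauer--Shelah lemma are not needed. The guess itself supplies one cell of the minor, which saves a dimension.
\item \emph{Removing randomness.} The oracle of~\cite{KZ} stores the set of all better vertices, and is derandomized using permutations and a Chernoff bound~\cite[Section~6]{KZ}. We store a single better vertex and bound one expectation.
\end{enumerate}

\paragraph{Dimension bounds.}
Lemma~\ref{lem:voronoi} also yields the following theorem, which the oracle does not need.

\begin{theorem}\label{thm:dim}
Let $h\ge3$, and let $G=(V,E)$ be a real-weighted $K_h$-minor-free digraph with no negative cycle.
\begin{enumerate}
\item[(i)] The sets $\{(c,\delta)\in V\times\R : d(s,c)\le\rho+\delta\}$, for $s\in V$ and $\rho\in\R$, form a family of VC dimension at most $h-1$.
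\item[(ii)] If $G$ is strongly connected and $b\in V$ is fixed, the sets $\{(c,\delta)\in V\times\R : d(s,c)-d(s,b)\le\delta\}$, for $s\in V$, form a family of VC dimension at most $h-2$. This bound is attained for every $h$.
\end{enumerate}
\end{theorem}

A multiball vector records, for each $c$, the first shift $\delta$ in a fixed increasing list for which $d(s,c)\le\rho+\delta$. Part~(i) is therefore the pseudodimension theorem of~\cite{KZ}, in the formulation used in~\cite{Zheng}. The unweighted and decremental algorithms of~\cite{KZ} rely on that theorem too; we do not revisit them. Part~(ii) concerns the Li--Parter system, for which the bound $h-1$ was proved in~\cite{LW} for undirected graphs and in~\cite{KZ} for digraphs.

\paragraph{Origin of the Voronoi argument.}
Contracting Voronoi cells to obtain a minor is a known technique. Cohen-Addad, Klein, and Mathieu~\cite{CKM} used it to analyze local search, and Browne and Chang~\cite{BC} used it to build supports for systems of balls. Zhou, Cao, and Zhang~\cite[Section~4.1]{ZCZ} showed, for undirected graphs with positive lengths, that two sites cut out by a ball have adjacent cells. Bousquet et al.~\cite[Lemma~2]{Bousquet} had proved a related statement by analyzing intersections of paths. Lemma~\ref{lem:voronoi} adapts the argument of~\cite{BC,ZCZ} to directed distances with real offsets. What we add is its application to the comparisons made by the oracle, with the current guess as one of the sites.

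\subsection{Organization}
Section~\ref{sec:patterns} defines the patterns and states a bound on their VC dimension. Section~\ref{sec:oracle} derives the oracle from this bound. Section~\ref{sec:dimension} proves the bound, which completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:dim} is proved in Section~\ref{sec:further}.

\subsection{Preliminaries}
Throughout, $G=(V,E)$ is a digraph on $n$ vertices with real weights $w$ and no negative cycle. We write $d(u,v)$ for the distance from $u$ to $v$ in $G$, and $[h]$ for $\{1,\dots,h\}$. Minors and connected sets refer to the underlying simple undirected graph. The integer $h\ge3$ is fixed, and hidden constants may depend on it. A memory word holds an index, a pointer, or a real number. Additions and comparisons take constant time.

\paragraph{Set systems.}
A family $\mathcal F$ of subsets of $U$ \emph{shatters} $Z\subseteq U$ if every subset of $Z$ equals $F\cap Z$ for some $F\in\mathcal F$. The \emph{VC dimension} of $\mathcal F$ is the largest size of a shattered set.

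\begin{lemma}[Sauer--Shelah~\cite{Sauer,Shelah}]\label{lem:sauer}
A family of subsets of a finite set $U$ with VC dimension at most $k$ has at most $(|U|+1)^k$ members.
\end{lemma}

\paragraph{Divisions.}
Frederickson's construction~\cite{Frederickson}, run with the separators of Alon, Seymour, and Thomas~\cite{AST}, gives the following standard decomposition.

\begin{lemma}[$r$-division]\label{lem:division}
Let $G$ be connected and $K_h$-minor-free, with $n\ge2$, and let $1\le r\le n$. Then $G$ is a union of $O(n/r)$ subgraphs, called \emph{pieces}, with $O(r)$ vertices each, such that for every piece $P$ the set $\bnd P$ of vertices it shares with other pieces has size $O(\sqrt r)$.
\end{lemma}

\paragraph{Strong connectivity.}
It suffices to prove Theorem~\ref{thm:main} for strongly connected digraphs with $n\ge2$. Indeed, connected components can be handled separately. Within a component, let $W=1+\sum_e|w(e)|$, and for each edge $uv$ add an edge $vu$ of weight $2W$. The underlying graph does not change. A simple path or cycle weighs more than $W$ if it uses a new edge, and less than $W$ otherwise. Hence no negative cycle appears, finite distances are preserved, and an answer above $W$ stands for $\infty$.

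\section{A set system of comparisons}\label{sec:patterns}

Let $G$ be strongly connected and $K_h$-minor-free. Take an $r$-division of $G$, with $r$ to be chosen later, and fix a piece $P$. Write
\[ d(s,b,t)=d(s,b)+d(b,t) \]
for the length of the best route from $s$ to $t$ through $b$. If $s\notin V(P)$ and $t\in V(P)$, then
\begin{equation}\label{eq:min}
d(s,t)=\min_{b\in\bnd P}d(s,b,t).
\end{equation}
This is because the first vertex of $P$ on a shortest $s\to t$ path is entered by an edge of another piece, and so lies in $\bnd P$.

\begin{definition}[Patterns]
The \emph{pattern} of a source $s\in V$ at a vertex $b\in\bnd P$ is
\[ Y_{s,b}=\{(c,t)\in\bnd P\times V(P) : d(s,c,t)<d(s,b,t)\}. \]
Let $\mathcal Y_b=\{Y_{s,b}:s\in V\}$.
\end{definition}

Thus $Y_{s,b}$ lists, for each target in $P$, the boundary vertices that are better than $b$. The next theorem is proved in Section~\ref{sec:dimension}.

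\begin{theorem}\label{thm:patterns}
For each $b\in\bnd P$, the family $\mathcal Y_b$ has VC dimension at most $h-2$.
\end{theorem}

The ground set $\bnd P\times V(P)$ has $O(r^{3/2})$ elements, so Lemma~\ref{lem:sauer} bounds the number of patterns.

\begin{corollary}\label{cor:count}
For each $b\in\bnd P$, we have $|\mathcal Y_b|=O(r^{3(h-2)/2})$.
\end{corollary}

\section{The exact oracle for weighted digraphs}\label{sec:oracle}

This section derives Theorem~\ref{thm:main} from Corollary~\ref{cor:count}.

\paragraph{Construction.}
For each piece $P$ we store three kinds of data.
\begin{enumerate}
\item The distances $d(u,v)$ for all $u,v\in V(P)$.
\item For each $b\in\bnd P$ and $Y\in\mathcal Y_b$, an array $N_{b,Y}$ indexed by $V(P)$. The entry $N_{b,Y}[t]$ is one element of $\{c:(c,t)\in Y\}$, to be chosen below. If this set is empty, the entry is $b$.
\item For each $s\in V$ and $b\in\bnd P$, the distance $d(s,b)$ and a pointer to the array $N_{b,Y_{s,b}}$.
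\end{enumerate}
The patterns themselves are not stored. For addressing, each vertex records one piece containing it. A further table, of size $O(n^2/r)$, tells whether a given vertex lies in a given piece and gives its index there.

\paragraph{Distance query.}
Given $s$ and $t$, let $P$ be the piece recorded by $t$. If $s\in V(P)$, the answer is stored. Otherwise, let $b$ be the first vertex of $\bnd P$, perform the step
\[ b\gets N_{b,Y_{s,b}}[t] \]
$L=\lceil4\log_2n\rceil$ times, and return $d(s,b)+d(b,t)$. Each step follows one pointer and reads one entry, so the query takes $O(\log n)$ time.

\paragraph{Correctness.}
We show that some choice of entries makes all answers correct. Choose the entries independently, each uniformly from its set. Fix a query $(s,t)$ with $s\notin V(P)$, and let
\[ \rank(b)=|\{c\in\bnd P:d(s,c,t)<d(s,b,t)\}|. \]
Let $b_0,b_1,\dots,b_L$ be the successive values of $b$. By~\eqref{eq:min}, the answer is correct if $\rank(b_L)=0$.

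Condition on $b_0,\dots,b_i$, and let $m=\rank(b_i)$. If $m=0$, then $b_{i+1}=b_i$. If $m>0$, then every earlier step strictly decreased $d(s,\cdot,t)$, so no array belonging to $b_i$ has been read yet. Hence $b_{i+1}$ is uniform among the $m$ vertices better than $b_i$. The $j$-th best of these has rank at most $j-1$. In both cases, the conditional expectation of $\rank(b_{i+1})$ is at most $m/2$. It follows that
\[ \Pr[\rank(b_L)\ge1]\le\E[\rank(b_L)]\le n\,2^{-L}\le n^{-3}. \]
There are $n^2$ queries, so all of them are answered correctly with probability at least $1-1/n>0$. Fix such a choice of entries. The resulting oracle is deterministic.

\paragraph{Space analysis.}
For one piece, the three kinds of data take $O(r^2)$, $O(\sqrt r\cdot r^{3(h-2)/2}\cdot r)$, and $O(n\sqrt r)$ words. The second bound comes from Corollary~\ref{cor:count}, and it dominates the first because $h\ge3$. Summing over the $O(n/r)$ pieces gives
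\[ O\!\left(n\,r^{(3h-5)/2}+n^2/\sqrt r\right). \]
For $r=\lceil n^{2/(3h-4)}\rceil$, both terms are $O(n^{2-1/(3h-4)})$. \qed

\section{VC dimension of patterns in minor-free digraphs}\label{sec:dimension}

Consider vertices $c_1,\dots,c_h$, not necessarily distinct, and real offsets $a_1,\dots,a_h$. For $x\in V$, let
\[ f_i(x)=d(x,c_i)+a_i. \]
Say that $i$ \emph{beats} $j$ at $x$ if $f_i(x)$ is finite and $(f_i(x),i)$ is lexicographically smaller than $(f_j(x),j)$. A set $I\subseteq[h]$ \emph{leads} at $x$ if every index in $I$ beats every index outside $I$ at $x$. The following lemma does not assume strong connectivity.

\begin{lemma}[Minor building via Voronoi cells]\label{lem:voronoi}
If every set of one or two indices leads at some vertex, then $G$ has a $K_h$ minor.
\end{lemma}

\begin{proof}
Let $y$ lie on a shortest $x\to c_i$ path. Then $f_i(y)=f_i(x)-d(x,y)$, whereas $f_j(y)\ge f_j(x)-d(x,y)$ for every $j$ by the triangle inequality. Therefore:
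\begin{equation}\label{eq:walk}
\text{if $i$ beats $j$ at $x$, then $i$ beats $j$ all along any shortest $x\to c_i$ path.}
\end{equation}

Let $V_i$ be the set of vertices at which $\{i\}$ leads. These $h$ cells are disjoint, and they are nonempty by assumption. By~\eqref{eq:walk}, $V_i$ contains a path from each of its vertices to $c_i$. So $V_i$ is connected and contains $c_i$.

It remains to join any two cells $V_i$ and $V_j$ by an edge. Take a vertex $x$ at which $\{i,j\}$ leads. Both $f_i(x)$ and $f_j(x)$ are finite, as $h\ge3$. By symmetry assume that $i$ beats $j$ at $x$, so that $x\in V_i$. By~\eqref{eq:walk}, $j$ beats every index outside $\{i,j\}$ all along a shortest $x\to c_j$ path. Hence this path stays in $V_i\cup V_j$. It starts in $V_i$ and ends in $V_j$, so one of its edges joins the two cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Suppose that $\mathcal Y_b$ shatters $h-1$ pairs $(c_2,t_2),\dots,(c_h,t_h)$. Put $c_1=b$ and $a_1=0$, and let $a_i=d(c_i,t_i)-d(b,t_i)$ for $i\ge2$. For every $s\in V$ and $i\ge2$,
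\[ (c_i,t_i)\in Y_{s,b}\iff f_i(s)<f_1(s)\iff i\text{ beats }1\text{ at }s. \]
Let $I\subseteq[h]$. Since the pairs are shattered, there is a source $s$ at which the indices beating $1$ are exactly those of $I\setminus\{1\}$. At $s$, these indices come first, then comes $1$, and then come all the others. So $I$ leads at $s$, whether or not it contains $1$. Lemma~\ref{lem:voronoi} now gives a $K_h$ minor, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Multiballs and the Li--Parter system}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(i) Suppose that $h$ pairs $(c_i,\delta_i)$ are shattered, and put $a_i=-\delta_i$. For each $I\subseteq[h]$ there are $s$ and $\rho$ with $I=\{i:f_i(s)\le\rho\}$. Then $I$ leads at $s$, and Lemma~\ref{lem:voronoi} gives a $K_h$ minor.

(ii) Suppose that $(c_1,\delta_1),\dots,(c_{h-1},\delta_{h-1})$ are shattered. Put $a_i=-\delta_i$ for $i<h$, and let $c_h=b$ and $a_h=0$. The set defined by $s$ contains $(c_i,\delta_i)$ exactly when $i$ beats $h$ at $s$. Each $I\subseteq[h]$ thus leads at a source where the indices beating $h$ are those of $I\setminus\{h\}$. Again Lemma~\ref{lem:voronoi} gives a $K_h$ minor.

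For tightness, take vertices $c_1,\dots,c_{h-2}$ and a vertex $b$ adjacent to all of them. For each nonempty $I\subseteq[h-2]$, add a vertex $s_I$ adjacent to the $c_i$ with $i\in I$. All edges have weight $1$ in both directions. The difference $d(s_I,c_i)-d(s_I,b)$ is $-1$ for $i\in I$ and $1$ otherwise, and $d(b,c_i)-d(b,b)=1$. So the $h-2$ pairs $(c_i,0)$ are shattered. Every edge meets some $c_i$, so at most one branch set of a clique minor avoids all the $c_i$. Hence the graph has no $K_h$ minor.
\end{proof}

\begin{thebibliography}{CGL+23}

\bibitem[AST90]{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
\emph{J. Amer. Math. Soc.}, 3(4):801--808, 1990.

\bibitem[BC26]{BC}
R.~Browne and H.-C.~Chang.
Single-criteria metric $r$-dominating set problem via minor-preserving support.
arXiv:2604.00219, 2026.

\bibitem[BCE+21]{Bousquet}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot.
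Packing and covering balls in graphs excluding a minor.
\emph{Combinatorica}, 41, 2021. arXiv:2001.04517.

\bibitem[CEV07]{CEV}
V.~Chepoi, B.~Estellon, and Y.~Vax\`es.
Covering planar graphs with a fixed number of balls.
\emph{Discrete Comput. Geom.}, 37(2):237--244, 2007.

\bibitem[CGL+23]{planar}
P.~Charalampopoulos, P.~Gawrychowski, Y.~Long, S.~Mozes, S.~Pettie, O.~Weimann, and C.~Wulff-Nilsen.
Almost optimal exact distance oracles for planar graphs.
\emph{J. ACM}, 70(2), 2023.

\bibitem[CKM16]{CKM}
V.~Cohen-Addad, P.~N.~Klein, and C.~Mathieu.
Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics.
In \emph{FOCS}, 2016. arXiv:1603.09535.

\bibitem[Fre76]{Fredman}
M.~L.~Fredman.
New bounds on the complexity of the shortest path problem.
\emph{SIAM J. Comput.}, 5(1):83--89, 1976.

\bibitem[Fre87]{Frederickson}
G.~N.~Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
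\emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem[KZ25]{KZ}
A.~Karczmarz and D.~W.~Zheng.
Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more.
In \emph{SODA}, pages 4338--4351, 2025. Section numbers refer to arXiv:2410.12003.

\bibitem[LP19]{LP}
J.~Li and M.~Parter.
Planar diameter via metric compression.
In \emph{STOC}, 2019.

\bibitem[LW24]{LW}
H.~Le and C.~Wulff-Nilsen.
VC set systems in minor-free (di)graphs and applications.
In \emph{SODA}, 2024. arXiv:2304.01790.

\bibitem[Sau72]{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13(1):145--147, 1972.

\bibitem[She72]{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.}, 41(1):247--261, 1972.

\bibitem[ZCZ26]{ZCZ}
M.~Zhou, Y.~Cao, and Z.~Zhang.
Optimal online hitting set for disks via Delaunay graphs.
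arXiv:2611.31034, 2026.

\bibitem[Zhe26]{Zheng}
D.~W.~Zheng.
Real-weighted diameter and eccentricities of minor-free and bounded VC-dimension graphs in truly subquadratic time.
In \emph{ESA}, 2026. arXiv:2607.01926.

\end{thebibliography}

\end{document}
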